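# Exact ΛCDM Twins and Rigorous Bounds for the Non-Linear Large Scale Structure in $f(Q)$ Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

N-body simulations with the effective coupling $G/f_Q$ have suggested that exponential $f(Q)$ gravity builds almost the same large scale structure as ΛCDM. We treat this comparison analytically for arbitrary $f$. The simulated equations, adiabatic gas included, are exactly those of a general-relativistic Universe with scale factor $a/f_Q$ and smooth dark energy. At equal linear amplitude, two cosmologies have the same non-linear evolution if and only if their tree-level bispectrum kernels agree. We use this to find all $f(Q)$ Lagrangians that recover General Relativity at early times and cluster exactly as ΛCDM, through shell crossing and halo formation. They form an explicit two-parameter family, which does not contain the exponential model. For the remaining models, we bound the departure from ΛCDM at every perturbative order by one number $\eta$, computed in linear theory. The best-fit exponential model has $\eta<0.01$.

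The study is arranged around the following results:

- We classify the exact non-linear twins of ΛCDM in $f(Q)$ gravity (Theorems 1–3).
- We prove that Lagrangian perturbation theory converges, with an explicit threshold, for any expansion history and any positive $G_{\rm eff}(t)$ (Theorem 4).
- We prove that the non-linear flow depends on the cosmology in a Lipschitz way, and we evaluate the bound for the exponential model (Theorems 5 and 6).

## 1. Introduction

In $f(Q)$ gravity, the late Universe can accelerate through a non-linear dependence of the action on the non-metricity scalar $Q$. In the quasi-static approximation, matter inside the horizon feels the coupling $G_{\rm eff}=G/f_Q$ [3]. Sokoliuk et al. [2], in work that forms Chapter 5 of Arora's thesis [1], supplied this coupling and the fitted Hubble rate of an exponential model to an N-body + SPH code. In their larger box, the power spectrum, correlation function and halo mass function were close to the ΛCDM ones. They therefore proposed the model as an alternative to ΛCDM.

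This evidence is numerical and concerns one Lagrangian. It does not tell us whether the agreement can be exact, for which $f$ it is exact, or how large the difference is otherwise. Recent work on structure formation in $f(Q)$ gravity has concentrated on linear growth [5–7]. This includes the $\sqrt Q$ term, which changes the growth while leaving the expansion intact [4,5]. Here we solve the opposite problem, in which the expansion changes and the full non-linear clustering stays intact.

### 1.1 Non-linear Clustering as a Probe of Modified Gravity

Several ideas that we use are known. Supercomoving variables remove the expansion from the equations of a monatomic gas [8], and a varying $G$ can be traded for an expanding background in Newtonian dynamics [9]. Theorem 1 specializes these ideas to $f(Q)$. Nusser and Colberg [10] showed that the equations of motion depend only weakly on the cosmology when the growth factor serves as time. Evolution mapping exploits this fact numerically [11], and the momentum growth factor used below appears in the design of integrators [12].

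Zheligovsky and Frisch [13] proved that Lagrangian perturbation theory converges in the Einstein–de Sitter Universe. Rampf, Villone and Frisch [14] extended the proof to ΛCDM. We borrow their use of Cauchy invariants, Fourier norms and majorant series. Our contribution on this side is to allow an arbitrary cosmology, to enlarge the guaranteed domain, and to bound the difference between two cosmologies.

All our results concern the Newtonian system integrated in [1,2]. The relativistic theory is known to be strongly coupled around the background in question [15–17], and we do not address that problem. No simulation is performed here.

The paper is organized as follows. Section 2 sets out the model and the simulated equations. In section 3, we reduce their cosmology dependence to one function and show that the bispectrum determines it. Section 4 contains the classification of twins. The all-order estimates are proved in section 5 and applied to the exponential model in section 6. We conclude in section 7.

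## 2. Modified Symmetric Teleparallel Gravitation

### 2.1 FLRW Cosmology

For a flat, dust-filled FLRW Universe in the coincident gauge, $Q=6H^2$ and the field equations read [3]

$$
Qf_Q-\frac f2=\kappa\rho,\qquad \frac{d}{dt}(f_QH)=-\frac{\kappa\rho}{2}, \tag{1}
$$

where $\kappa=8\pi G$. The quantity $C=\kappa\rho a^3/2$ is constant. We consider models that expand from a big bang with $f_Q>0$, and with $f_Q\to1$ as $a\to0$. General Relativity (GR) with a cosmological constant corresponds to $f=Q+2\Lambda$.

### 2.2 Exponential $f(Q)$ Gravity

The model of [1,2], adapted from [18], is

$$
f=Q+\alpha Q_0\left(1-e^{-\beta E}\right),\qquad E=\frac{H}{H_0},\qquad \alpha=\frac{1-\Omega_{m0}}{1-(1+\beta)e^{-\beta}}, \tag{2}
$$

with $Q_0=6H_0^2$. It gives

$$
f_Q=1+y,\qquad y=\frac{\alpha\beta e^{-\beta E}}{2E},\qquad \Omega_{m0}a^{-3}=R(E)\equiv E^2-\alpha+\alpha(1+\beta E)e^{-\beta E}. \tag{3}
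$$

The joint best fit of [1,2] is $\Omega_{m0}=0.292$ and $\beta=5.6$.

### 2.3 N-body and Gas Equations

We work in a periodic box with comoving coordinates $\mathbf x$ and superconformal time $d\tau=dt/a^2$. Subscripts $\tau$ and $D$ denote derivatives. The particles obey

$$
\mathbf x_{\tau\tau}=\mathcal G\,\mathbf F,\qquad \mathbf F=-\nabla\varphi,\qquad \nabla^2\varphi=\delta,\qquad \mathcal G(\tau)=\frac{Ca}{f_Q}, \tag{4}
$$

where $\delta$ is the total density contrast. For a monatomic ideal gas, let $\varrho=a^3\rho_{\rm gas}$, $\mathbf w=\mathbf x_\tau$, $\Pi=a^5p_{\rm gas}$ and $\mathcal E=\frac12\varrho w^2+\frac32\Pi$. The gas equations are then [8]

$$
\begin{aligned}
&\varrho_\tau+\nabla\cdot(\varrho\mathbf w)=0,\\
&(\varrho\mathbf w)_\tau+\nabla\cdot(\varrho\mathbf w\otimes\mathbf w)+\nabla\Pi=\mathcal G\varrho\mathbf F,\\
&\mathcal E_\tau+\nabla\cdot[(\mathcal E+\Pi)\mathbf w]=\mathcal G\varrho\,\mathbf w\cdot\mathbf F .
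\end{aligned}\tag{5}
$$

We call (4)–(5) the simulated system. It allows multi-streaming, shocks and a fixed comoving softening of the force. Cooling and ionization are not included.

By a *cosmology* we mean any continuous $\mathcal G(\tau)>0$ that has a growing mode,

$$
D_{\tau\tau}=\mathcal GD,\qquad D>0,\qquad D\to0\ \text{ as }\ \tau\to-\infty. \tag{6}
$$

The linear density contrast is $D\,\delta_1$. The momentum growth factor $W=D_\tau=a^2\dot D$ is positive and increasing, and it tends to zero with $D$. We regard $W$ as a function of $D$, so that $\mathcal G=WW_D/D$. With $\mathbf v=\mathbf x_D$, equation (4) becomes

$$
(W\mathbf v)_D=\frac{W_D}{D}\,\mathbf F. \tag{7}
$$

Two cosmologies will be compared with the same $\delta_1$ and at the same $D$, that is, at equal linear amplitude. On a range $0<D\le D_0$, we define their distance by

$$
\eta=\sup\ln\frac{W_1}{W_2}-\inf\ln\frac{W_1}{W_2}. \tag{8}
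$$

## 3. Non-Linear Dynamics

### 3.1 The Dual Cosmology

**Theorem 1.** *Let $\chi=d\ln f_Q/d\ln a<1$, and define*

$$
\tilde a=\frac{a}{f_Q},\qquad d\tilde t=\frac{dt}{f_Q^2},\qquad \tilde H=f_Q^2(1-\chi)H,\qquad \tilde\Lambda=3\tilde H^2-\frac{2C}{\tilde a^3}. \tag{9}
$$

*The simulated system of the $f(Q)$ model is identical to that of the flat GR Universe with scale factor $\tilde a(\tilde t)$, the same $C$, and homogeneous dark energy of density $\tilde\Lambda/\kappa$.*

*Proof.* We have $d\tilde t/\tilde a^2=d\tau$ and $d\ln\tilde a/d\tilde t=\tilde H$. The last relation in (9) is the Friedmann equation of the GR Universe. Its coupling is $C\tilde a=\mathcal G$, and no other background quantity enters (4)–(5). ∎

The comoving density fields therefore coincide. So do all their correlation functions, and all halo catalogues defined relative to the mean density. The other observables follow by rescaling:

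$$
\mathbf v_{\rm pec}=\frac{\tilde{\mathbf v}_{\rm pec}}{f_Q},\qquad T_{\rm gas}=\frac{\tilde T_{\rm gas}}{f_Q^2},\qquad \frac{\mathbf v_{\rm pec}}{aH}=(1-\chi)\frac{\tilde{\mathbf v}_{\rm pec}}{\tilde a\tilde H}.
$$

The last relation gives the redshift-space displacement.

### 3.2 Lagrangian Equations

We now consider cold dust before shell crossing. Write $\mathbf x=\mathbf q+\boldsymbol\psi(\mathbf q,D)$, and let $\nabla$ act on $\mathbf q$. The growing mode has zero mean displacement, $\boldsymbol\psi(0)=0$ and $\mathbf v(0)=\boldsymbol\psi_1\equiv-\nabla\nabla^{-2}\delta_1$. Define

$$
\begin{aligned}
\mu_2(\mathbf u,\mathbf w)&=\tfrac12\left(\partial_iu_i\,\partial_jw_j-\partial_iu_j\,\partial_jw_i\right),\\
\mu_3(\mathbf u,\mathbf w,\mathbf z)&=\tfrac16\epsilon_{ijk}\epsilon_{lmn}\partial_iu_l\,\partial_jw_m\,\partial_kz_n,\\
\boldsymbol\nu(\mathbf u,\mathbf w)&=\textstyle\sum_l\nabla u_l\times\nabla w_l .
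\end{aligned}\tag{10}
$$

The Jacobian is $J=(1+\delta)^{-1}=1+\nabla\cdot\boldsymbol\psi+\mu_2(\boldsymbol\psi,\boldsymbol\psi)+\mu_3(\boldsymbol\psi,\boldsymbol\psi,\boldsymbol\psi)$. We also need the linear operators

$$
\begin{aligned}
L\mathbf w&=\nabla\cdot\mathbf w+2\mu_2(\boldsymbol\psi,\mathbf w)+3\mu_3(\boldsymbol\psi,\boldsymbol\psi,\mathbf w),\\
\mathbf M\mathbf w&=\nabla\times\mathbf w-\boldsymbol\nu(\boldsymbol\psi,\mathbf w).
\end{aligned}\tag{11}
$$

Here $L\mathbf w$ is $J$ times the Eulerian divergence of $\mathbf w$, and $\mathbf M\mathbf w=\sum_l\nabla w_l\times\nabla x_l$ is the pull-back of its Eulerian curl. The force is thus the unique zero-mean field with $L\mathbf F=J-1$ and $\mathbf M\mathbf F=0$. We also have $L\mathbf v=J_D$.

Applying $\mathbf M$ to (7) gives $(W\mathbf M\mathbf v)_D=0$, and hence $\mathbf M\mathbf v=0$. Applying $L$ gives

$$
(WJ_D)_D=W_D\frac{J-1}{D}+W\Sigma,\qquad \Sigma=2\mu_2(\mathbf v,\mathbf v)+6\mu_3(\boldsymbol\psi,\mathbf v,\mathbf v).
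$$

In terms of $\omega=J_D-(J-1)/D$, this equation is $(DW\omega)_D=DW\Sigma$. Therefore

$$
\begin{gathered}
\omega(D)=\frac1D\int_0^DD'K(D',D)\,\Sigma(D')\,dD',\qquad K(D',D)=\frac{W(D')}{W(D)},\\
\frac{J-1}{D}=-\delta_1+\int_0^D\frac{\omega(D')}{D'}\,dD'.
\end{gathered}\tag{12}
$$

Adding the expressions for $\omega$ and $(J-1)/D$, we obtain the closed system

$$
L\mathbf v=-\delta_1+\int_0^Dm(D',D)\,\Sigma(D')\,dD',\qquad \mathbf M\mathbf v=0,\qquad \boldsymbol\psi=\int_0^D\mathbf v\,dD', \tag{13}
$$

where

$$
m(D',D)=\frac{D'}{D}K(D',D)+D'\int_{D'}^D\frac{K(D',s)}{s^2}\,ds .
$$

The cosmology enters only through $m$. Note that $K\equiv1$ would give $m\equiv1$. Since $0<K\le1$, we have $|K_1-K_2|\le|\ln(K_1/K_2)|\le\eta$. It follows that

$$
0\le m\le1,\qquad |m_1-m_2|\le\eta. \tag{14}
$$

Conversely, take a solution of (13) that has $J>0$ and is differentiable in $D$. Differentiation gives

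$$
L\mathbf v_D=-\frac{W_D}{W}\,\omega,\qquad \mathbf M\mathbf v_D=0. \tag{15}
$$

The field $D(W\mathbf v)_D/W_D$ then has zero mean and is annihilated by $\mathbf M$. The operator $L$ maps it to $DJ_D-D\omega=J-1$. It therefore equals $\mathbf F$, and (7) holds.

### 3.3 The Bispectrum Determines the Dynamics

To second order, (12) gives $J=1-D\delta_1+BD^2\mu_2(\boldsymbol\psi_1,\boldsymbol\psi_1)$. Passing to Eulerian coordinates in the usual way [19], we obtain the kernel of the tree-level bispectrum,

$$
\begin{aligned}
F_2&=1+\frac{\cos\vartheta}{2}\left(\frac{k_1}{k_2}+\frac{k_2}{k_1}\right)-\frac B2\sin^2\vartheta,\\
B(D)&=\frac2D\int_0^D\frac{ds}{s^2}\int_0^sD'K(D',s)\,dD',
\end{aligned}\tag{16}
$$

where $\vartheta$ is the angle between $\mathbf k_1$ and $\mathbf k_2$. For Einstein–de Sitter, $W\propto D^{3/2}$ and we recover $B=4/7$.

**Theorem 2.** *If $\eta=0$, two cosmologies have the same solutions of the simulated system as functions of $D$, up to constant changes in the units of velocity and pressure. Conversely, if their kernels $F_2$ agree on $0<D\le D_0$, then $\eta=0$.*

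*Proof.* Suppose that $W_1=\sigma W_2$ with $\sigma$ constant. Then $d\tau_1=d\tau_2/\sigma$ and $\mathcal G_1=\sigma^2\mathcal G_2$. The substitution $\mathbf w_1=\sigma\mathbf w_2$, $\Pi_1=\sigma^2\Pi_2$ maps one copy of (4)–(5) onto the other.

For the converse, let $Z=\int_0^DD'W\,dD'$. Equation (16) gives $(DB)_D=2Z/(DZ_D)$. Hence $B$ determines $(\ln Z)_D$, and so it determines $W=Z_D/D$ up to a constant factor. ∎

Agreement of the growing-mode density fields at second order thus forces agreement at all orders, and also after shell crossing.

## 4. The $f(Q)$ Twins of ΛCDM

We call an $f(Q)$ model a *twin* if it has $\eta=0$ with respect to some flat ΛCDM model with $\Lambda\ge0$, for some normalization of the growth factors. By Theorem 2, these are exactly the models that reproduce the non-linear clustering of ΛCDM. For ΛCDM itself, we have (see, e.g., [12])

$$
\tilde H^2=\frac{2C}{3\tilde a^3}+\frac\Lambda3,\qquad \tilde D=\tilde a\;{}_2F_1\!\left(\tfrac13,1;\tfrac{11}6;-\frac{\Lambda\tilde a^3}{2C}\right). \tag{17}
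$$

**Theorem 3.** *A model of section 2.1 is a twin if and only if there are constants $\Lambda\ge0$ and $\lambda\in\mathbb R$ such that, with $\tilde a$ as parameter,*

$$
\frac1{f_Q}=1-\lambda\,\frac{\frac53\tilde a-\tilde D}{\tilde H},\qquad a=\tilde af_Q,\qquad H=\frac{\tilde H+\lambda\tilde D}{f_Q},\qquad f=12H^2f_Q-\frac{4C}{a^3}. \tag{18}
$$

*Every pair $(\Lambda,\lambda)$ defines such a Lagrangian for large $Q$. For $\lambda>0$, it is defined for all $Q>0$. The snapshot of the twin at scale factor $a$ is the ΛCDM snapshot at $\tilde a$.*

*Proof.* Let $u=f_QH$. The second equation in (1), together with $a_\tau=a^3H$, gives

$$
u_\tau=-\frac Ca,\qquad u_{\tau\tau}=CaH=\mathcal Gu. \tag{19}
$$

In GR, this is the classical statement that $H$ is the decaying mode [20].

Suppose that the model is a twin. We rescale the scale factor $a_\Lambda$ of the ΛCDM model so that both have the same $C$, and write $W=\sigma W_\Lambda$. As in Theorem 2, we get $\tilde a=\mathcal G/C=\sigma^2a_\Lambda$ and $d\tau=d\tau_\Lambda/\sigma$. Thus $\tilde H=\tilde a_\tau/\tilde a^3=H_\Lambda/\sigma^3$. This satisfies (17) with $\Lambda$ replaced by $\Lambda/\sigma^6$, so the dual cosmology is itself flat ΛCDM.

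The functions $\tilde H$ and $\tilde D$ are independent solutions of $u_{\tau\tau}=C\tilde au$. Hence $u=\lambda_0\tilde H+\lambda\tilde D$ for some constants $\lambda_0$ and $\lambda$. Since $\tilde H_\tau=-C/\tilde a$, the first relation in (19) gives

$$
\frac1{f_Q}=\frac{\tilde a}{a}=\lambda_0-\frac{\lambda\tilde a\tilde W}{C}.
$$

The limit $f_Q\to1$ at early times fixes $\lambda_0=1$. The Wronskian $\tilde H\tilde W+C\tilde D/\tilde a$ is constant, and its early-time value is $5C/3$. This proves the first three relations in (18). The fourth is the Friedmann equation (1).

Conversely, given $(\Lambda,\lambda)$, define $u=\tilde H+\lambda\tilde D$ and $a=-C/u_\tau$. The Hubble rate of this scale factor is $a_\tau/a^3=\tilde au/a$, as stated in (18). It is positive and strictly decreasing for small $\tilde a$, so $f=12Hu-4C/a^3$ is a function of $Q$ there. Using $du=-C\,d\tau/a$ and $da=a^3H\,d\tau$, we find

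$$
df=12u\,dH=\frac uH\,dQ .
$$

Thus $f_Q=u/H=a/\tilde a$, equations (1) hold, and $\mathcal G=C\tilde a$.

Finally, let $\lambda>0$. Then $H=u\,(1-\lambda\tilde a\tilde W/C)$ is a product of two positive decreasing factors, until the second vanishes at a finite $\tilde a$. Hence $H$ decreases from $\infty$ to $0$. ∎

### 4.1 Models That Are Not Twins

At large $Q$, equation (18) gives

$$
f_Q-1\simeq\frac{2\lambda\tilde a}{3\tilde H}\propto\lambda\,Q^{-5/6}.
$$

For a twin, $Q^{5/6}(f_Q-1)$ therefore has a finite limit, and this limit vanishes only for $f=Q+2\Lambda$. Two consequences follow.

- The exponential model is not a twin for any $\alpha,\beta>0$, because $f_Q-1$ is non-zero and decays faster than any power.
- GR is the only model in our class that has both a flat ΛCDM expansion and ΛCDM clustering. Indeed, for such an expansion, (1) and $f_Q\to1$ give $f_Q=1+{\rm const}/H$, and the constant must vanish.

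### 4.2 An Accelerating Twin of Einstein–de Sitter

For $\Lambda=0$ and $\lambda>0$, the solution is elementary. With $\xi=\lambda\tilde a/\tilde H\propto\tilde a^{5/2}$, we have

$$
f_Q=\frac{3}{3-2\xi},\qquad H=\tilde H(1+\xi)\left(1-\tfrac23\xi\right),\qquad q=\frac{(1-4\xi)(3-2\xi)}{6(1+\xi)^2}, \tag{20}
$$

where $q=-d\ln(aH)/d\ln a$ is the deceleration parameter. This Universe accelerates for $1/4<\xi<3/2$. Nevertheless, all its perturbative kernels, its collapse threshold and its halo mass function are exactly those of Einstein–de Sitter. Since $q\ge-1/6$, this example is not a fit to the observed expansion. The twins with $\Lambda>0$ and small $\lambda$ follow the ΛCDM expansion as closely as desired up to the present.

## 5. Departure from ΛCDM at All Orders

### 5.1 Convergence

Let $\delta_1=\sum\delta_{\mathbf k}e^{i\mathbf k\cdot\mathbf q}$ be real with zero mean, and put $\|\delta_1\|=\sum|\delta_{\mathbf k}|$. We expand (13) in powers of $\delta_1$:

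$$
\boldsymbol\psi=\sum_{n\ge1}\ \sum_{\mathbf k_1,\dots,\mathbf k_n}i\,\mathbf S_n(\mathbf k_1,\dots,\mathbf k_n;D)\,e^{i\mathbf k\cdot\mathbf q}\,\delta_{\mathbf k_1}\cdots\delta_{\mathbf k_n}. \tag{21}
$$

Here $\mathbf k=\mathbf k_1+\dots+\mathbf k_n$ and $\mathbf S_1=D\mathbf k/k^2$. We measure the kernels by $\|\mathbf S_n\|=\sup|\mathbf k||\mathbf S_n|$, with the supremum taken over all wave vectors.

Let $b(r)=r+r^2/2$. For $c>0$, define $r_c(\varepsilon)=\sum_n r_{c,n}\varepsilon^n$ and $\varepsilon_c$ by

$$
\varepsilon=\int_0^{r_c(\varepsilon)}[1-b(r)]^c\,dr,\qquad \varepsilon_c=\int_0^{\sqrt3-1}[1-b(r)]^c\,dr. \tag{22}
$$

For a given cosmology, set

$$
c_W=\sup_{0<D\le D_0}\frac{W_D}{DW^2}\int_0^DD'W(D')\,dD'. \tag{23}
$$

**Theorem 4.** *Let $c=2$, or let $c$ be any number with $c\ge c_W$. Then $\|\mathbf S_n\|\le r_{c,n}D^n$ for all $n$ and all $D\le D_0$. If $D\|\delta_1\|<\varepsilon_c$, the series (21) converges in $C^1$ to a solution of (7), and there is no shell crossing. In particular, this holds in every cosmology when*

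$$
D\|\delta_1\|<\varepsilon_2=\frac{6\sqrt3-9}{5}=0.278\ldots
$$

*Proof.* Take plane waves $\mathbf u_j=i\mathbf U_je^{i\mathbf k_j\cdot\mathbf q}$ with real $\mathbf U_j$. Omitting the exponentials, (10) gives

$$
\begin{gathered}
2\mu_2=(\mathbf k_1\times\mathbf k_2)\cdot(\mathbf U_1\times\mathbf U_2),\qquad \boldsymbol\nu=(\mathbf k_1\times\mathbf k_2)(\mathbf U_1\cdot\mathbf U_2),\\
6\mu_3=-\det(\mathbf k_1,\mathbf k_2,\mathbf k_3)\det(\mathbf U_1,\mathbf U_2,\mathbf U_3).
\end{gathered}\tag{24}
$$

These expressions are real and vanish when the total wave vector is zero. Moreover, $\boldsymbol\nu$ is orthogonal to the total wave vector. At each order, (13) therefore fixes a real kernel through its divergence and curl.

We use the identity $|\mathbf X|^2|\mathbf Y|^2=(\mathbf X\cdot\mathbf Y)^2+|\mathbf X\times\mathbf Y|^2$ twice. First, it shows that $|\mathbf k||\mathbf S|$ is the Euclidean norm of the divergence–curl pair of a kernel $\mathbf S$. Second, it shows that the pair $(2\mu_2,\boldsymbol\nu)$ has Euclidean norm at most $\prod_j|\mathbf k_j||\mathbf U_j|$. The same product bounds $|6\mu_3|$, by Hadamard's inequality.

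Suppose that the kernels of $\boldsymbol\psi$ and $\mathbf v$ below order $n$ are bounded by the corresponding terms of $r(D)$ and $p=r_D$. At order $n$, the non-linear terms in $(L\mathbf v,\mathbf M\mathbf v)$ are then bounded by the corresponding term of $b(r)p$, and $\Sigma$ is bounded by that of $(1+r)p^2$. Since $0\le m\le1$, the induction closes if

$$
p=1+b(r)\,p+(c-1)\int_0^D(1+r)p^2\,dD' \tag{25}
$$

holds with $c=2$. For any $c$, equation (25) is equivalent to

$$
(1-b)\,p_D=c\,(1+r)p^2,\qquad p(0)=1. \tag{26}
$$

Its solution is $p=(1-b)^{-c}$, which means that $r=r_c(D)$.

For $c\ge c_W$, we use (15) instead. If the term of order $n$ in $\Sigma$ is bounded by $A_nD^{n-2}$, then (12) and (23) bound that of $(W_D/W)\omega$ by $cA_nD^{n-2}$. The kernels of $\mathbf v$ with $n\ge2$ vanish at $D=0$. The same induction, applied to $\mathbf v_D$, therefore leads directly to (26).

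Equation (26) shows that the Taylor coefficients of $r_c$ are non-negative. By (22), $r_c$ is analytic at every point of $[0,\varepsilon_c)$. Pringsheim's theorem states that a series with non-negative coefficients is singular at the positive point of its circle of convergence. The series thus converges for $\varepsilon<\varepsilon_c$, and we obtain

$$
\|\nabla\boldsymbol\psi\|_{\rm op}\le r_c(D\|\delta_1\|)<\sqrt3-1<1 .
$$

This excludes shell crossing. Since $b<1$, equation (15) also gives locally uniform convergence of the series for $\mathbf v_D$ at $D>0$. By section 3.2, the sum solves (7). Finally, for $c=2$, the integral in (22) is $r-r^2+r^4/4+r^5/20$, which gives the stated value of $\varepsilon_2$. ∎

Einstein–de Sitter has $c_W=3/7$. Its threshold therefore exceeds

$$
\varepsilon_{1/2}=\frac{3}{2\sqrt2}\arccos\frac1{\sqrt3}-\frac12=0.513\ldots \tag{27}
$$

For comparison, the Fourier argument of [13] gives $0.3096$ in its incompressible version. The ΛCDM bound of [14], which concerns the Taylor series in $a$, is at most $0.0204$ in a componentwise norm, or $0.062$ in ours. No threshold of this kind can exceed $1$, because a single plane wave shell-crosses at $D\|\delta_1\|=1$.

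### 5.2 Dependence on the Cosmology

Let $\ell=\partial_cr_c|_{c=2}$. From (22), with $r=r_2(\varepsilon)$, we find

$$
\ell(\varepsilon)=\frac{1}{[1-b(r)]^2}\int_0^r[1-b(s)]^2\,\big|\ln[1-b(s)]\big|\,ds=\sum_n\ell_n\varepsilon^n=\frac{\varepsilon^2}{2}+\frac{5\varepsilon^3}{3}+\dots \tag{28}
$$

**Theorem 5.** *Consider two cosmologies at distance $\eta$ on $0<D\le D_0$, and let $\Delta$ denote differences at equal $D$.*

1. *At all orders and all wave vectors, $\|\Delta\mathbf S_n\|\le\eta\,\ell_nD^n$, where $\ell_n\le4^n/3$. If $\varepsilon=D\|\delta_1\|\le1/4$, then $\|\nabla\Delta\boldsymbol\psi\|_{\rm op}\le\frac{16}3\eta\,\varepsilon^2$.*
2. *Let $\delta_1\in C^\theta$, $0<\theta<1$, have any amplitude. Suppose that the first flow has $\mathbf v\in C([0,D_0];C^{1,\theta})$ and $J>0$. For all sufficiently small $\eta$, the second flow has the same properties, and $\|\Delta\boldsymbol\psi\|_{C^{1,\theta}}\le A\eta$. The constant $A$ depends only on the first flow.*
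3. *For finitely many particles with a smooth softened force, started with the same $\mathbf x$ and $\mathbf v$ at $D_i>0$, we have $|\Delta\mathbf x|\le A'\eta$ on $[D_i,D_0]$. The constant $A'$ is independent of the cosmologies, and shell crossing is allowed.*

*Proof.* (1) We subtract the two copies of (13). The difference of each multilinear term is a sum of terms in which one factor is replaced by its difference. The other factors are bounded by Theorem 4 with $c=2$. By (14), the difference of the kernels $m$ adds a source bounded by $\eta\int_0^D(1+r)p^2dD'$. The resulting majorant equation is $\eta$ times the derivative of (25) with respect to $c$, taken at $c=2$. Induction then gives $\|\Delta\mathbf S_n\|\le\eta\,\ell_nD^n$, with $\ell_n\ge0$.

The quintic $r-r^2+r^4/4+r^5/20$ exceeds $1/4$ at $r=0.42$, so $r_2(1/4)<0.42$. We also have $[1-b(0.42)]^2>0.241$, and the integrand in (28) is at most $1/(2e)$. Hence

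$$
\ell(1/4)<\frac{0.42}{2e\times0.241}<\frac13 .
$$

The series for $\ell$ starts at second order and has non-negative coefficients, so the remaining bounds follow.

(2) Let $\mathbf q\mapsto\mathbf x$ be a $C^{1,\theta}$ diffeomorphism. We pass to Eulerian coordinates and apply the Schauder estimate for the Laplacian on the torus [21]. For every zero-mean field $\mathbf w$, this gives

$$
\|\mathbf w\|_{C^{1,\theta}}\le A_1\|(L\mathbf w,\mathbf M\mathbf w)\|_{C^\theta}.
$$

It also gives a unique zero-mean solution of $L\mathbf w=h$, $\mathbf M\mathbf w=0$ for every zero-mean $h\in C^\theta$. The constant $A_1$ is uniform in a $C^{1,\theta}$ neighbourhood of the first flow. Since $L$ and $\mathbf M$ are polynomial in $\nabla\boldsymbol\psi$, the solution operator is Lipschitz in $\boldsymbol\psi$ there.

The source $\Sigma$ has zero mean, because the integral of a Jacobian over the box is constant. Thus (13) is a Volterra equation in $C^{1,\theta}$ with a bounded kernel and a locally Lipschitz non-linearity. By contraction, it has a unique local solution, which continues as long as it remains close to the first flow. The estimate above, applied to difference quotients, shows that this solution is differentiable for $D>0$.

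Subtracting the two equations and using (14), we get

$$
\|\Delta\mathbf v(D)\|\le A_2\left(\eta+\int_0^D\|\Delta\mathbf v\|\,dD'\right).
$$

Gronwall's inequality gives the bound. For small $\eta$, it also keeps the solution close to the first flow up to $D_0$.

(3) Put $\mathbf z=\mathbf F(\mathbf x)/D$. By (7), $\mathbf v$ is a weighted average of $\mathbf v(D_i)$ and earlier values of $\mathbf z$. It is therefore bounded independently of the cosmology. Integration by parts gives

$$
\mathbf v-\mathbf z=K(D_i,D)\,(\mathbf v-\mathbf z)\big|_{D_i}-\int_{D_i}^DK(D',D)\,\mathbf z_{D'}\,dD' .
$$

Here $\mathbf z_{D'}$ is a smooth function of $(\mathbf x,\mathbf v,D')$. The claim follows from $0<K\le1$, $|\Delta K|\le\eta$ and Gronwall's inequality. ∎

## 6. Bounds for the Exponential Model

We compare the exponential model with its own large-$Q$ limit. This is flat ΛCDM with the same matter density and with $\Lambda_+=3\alpha H_0^2$. Both growth factors are normalized by $D/a\to1$ at early times.

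**Theorem 6.** *For $\Omega_{m0}=0.292$ and $\beta=5.6$, the two models satisfy $\eta<0.01$ from the big bang up to the present amplitude $D_0$ of the exponential model. For both models, (21) converges without shell crossing when $D\le D_0$ and $D\|\delta_1\|\le0.49$.*

We prove this in three steps, using units with $H_0=1$.

### 6.1 The Dual Dark Energy

From (3), we have

$$
\frac{dR}{dE}=2E(1-\beta Ey),\qquad \frac{dy}{dE}=-\frac{y(1+\beta E)}{E},\qquad \frac{dR}{d\ln a}=-3R .
$$

Substitution in (9) gives

$$
\begin{gathered}
\chi=\frac{3Y}{2E^2f_Q},\qquad Y=\frac{yR\,(1+\beta E)}{1-\beta Ey},\\
\frac{\tilde\Lambda}{3}=f_Q^3\left[\alpha-yE\left(E+\frac2\beta\right)-\frac32(2-\chi)Y\right].
\end{gathered}\tag{29}
$$

For the stated parameters, $0.7257<\alpha<0.7258$ and $y(1)<0.00752$. On $E\ge1$, monotonicity gives

$$
\beta Ey<0.0422,\qquad yE\left(E+\frac2\beta\right)<0.0103,\qquad 0.292\le R\le E^2-0.708 .
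$$

With $h=E-1\ge0$, we also have

$$
E^2-0.708=0.292+2h+h^2<0.3\left(1+5.6h+15.68h^2\right)\le0.3\,e^{\beta h},
$$

since the difference of the two quadratics has negative discriminant. Moreover, $y(1+\beta E)\le6.6\,y(1)e^{-\beta h}$. It follows that

$$
Y<\frac{6.6\times0.00752\times0.3}{0.9578}<0.0156,\qquad 0<\chi<0.024 .
$$

The bracket in (29) thus exceeds $0.7257-0.0103-0.0468>0.665$, and $f_Q>1$.

For an upper bound, note that $\alpha(1-f_Q^{-3})\le3\alpha y<2.2\,y$, whereas

$$
\tfrac32(2-\chi)Y\ge\tfrac32\times0.292\times6.6\,y>2.8\,y .
$$

Hence $\tilde\Lambda\le3\alpha$. With $\Lambda_-=3\times0.665$, we have shown that

$$
\Lambda_-\le\tilde\Lambda\le\Lambda_+,\qquad \ln(\Lambda_+/\Lambda_-)<0.088 \tag{30}
$$

up to the present time, at which $\tilde a<1$.

### 6.2 Comparison of the Growth Factors

In the dual cosmology, the growth equation reads

$$
\frac{dD}{d\tilde a}=\frac{W}{\tilde a^3\tilde H},\qquad \frac{dW}{d\tilde a}=\frac{CD}{\tilde a^2\tilde H}.
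$$

Let the subscripts $\pm$ refer to the ΛCDM models with $\Lambda_\pm$. In all three models, the coefficients differ from the Einstein–de Sitter ones by relative terms of order $\tilde a^3$. Levinson's theorem on integrable perturbations of constant-coefficient systems [22] then gives $D\sim\tilde a$ and $W\sim(2C/3)^{1/2}\tilde a^{3/2}$ for each of them.

For any $\sigma>1$, the pair $\sigma(D_-,W_-)$ therefore exceeds $(D,W)$ at small $\tilde a$. It continues to do so, because the coefficients are positive and $\tilde H\ge\tilde H_-$. We let $\sigma\to1$ and argue in the same way with $\Lambda_+$. The result is $D_+\le D\le D_-$ at equal $\tilde a$.

At equal $D$, this means $\tilde a_-\le\tilde a\le\tilde a_+$, provided that the $\Lambda_+$ model reaches that amplitude, which we check below. Since $W^2=2C\int_0^D\tilde aD'\,dD'$, we conclude that

$$
W_-(D)\le W(D)\le W_+(D). \tag{31}
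$$

### 6.3 Evaluation of the Distance

For ΛCDM, let $\zeta=\Lambda\tilde a^3/(2C)$, $\Omega=1/(1+\zeta)$ and $s=d\ln D/d\ln\tilde a$. The appendix shows that

$$
\Omega^{4/7}\le s\le\Omega^{1/2}\qquad\text{for }\zeta\le3. \tag{32}
$$

By (17), $\Lambda D^3=X(\zeta)$ for a function $X$ that does not depend on $\Lambda$. It satisfies $d\ln X/d\ln\zeta=s>0.45$ for $\zeta\le3$.

We have $D_0\le D_-(1)$, and the $\Lambda_-$ model has $\zeta=0.665/0.292<2.28$ at $\tilde a=1$. Because $(3/2.28)^{0.45}>e^{0.088}$, it follows that $\Lambda_+D_0^3<X(3)$. Every model with $\Lambda_-\le\Lambda\le\Lambda_+$ therefore reaches $D_0$ while $\zeta\le3$.

On this range, (32) gives

$$
\frac32\le\gamma\equiv\frac{DW_D}{W}=\frac{3\Omega}{2s^2}\le\frac32\,4^{1/7}<1.83 .
$$

Now $W/D^{3/2}$ depends only on $\Lambda D^3$, so $\partial\ln W/\partial\ln\Lambda=(\gamma-3/2)/3$ at fixed $D$. Equations (30) and (31) then yield

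$$
\eta\le\sup\ln\frac{W_+}{W_-}\le\frac{4^{1/7}-1}{2}\times0.088<0.01 .
$$

It remains to bound $c_W$. For the $\Lambda_+$ model, $K(D',D)\le(D'/D)^{3/2}$, so (23) gives $c_W\le1.83/3.5<0.523$. In general, the expression in (23) equals $C\tilde aW^{-3}\int_0^DD'W\,dD'$. Using $\tilde a\le\tilde a_+$ and $e^{-0.01}W_+\le W\le W_+$, we find $c_W<0.523\,e^{0.03}<0.55$ for the exponential model. Jensen's inequality and (27) give

$$
\varepsilon_{0.55}\ge(\sqrt3-1)\left(\frac{\varepsilon_{1/2}}{\sqrt3-1}\right)^{1.1}>0.49 .
$$

Theorem 4 completes the proof of Theorem 6. ∎

### 6.4 Reduced Bispectrum

Equation (16) and $|\Delta K|\le\eta$ imply $|\Delta B|\le\eta$, and hence $|\Delta F_2|\le\eta/2$. For Gaussian initial conditions with linear spectrum $P_i=P(k_i)$, the tree-level reduced bispectrum is

$$
Q_3=\frac{2F_2(\mathbf k_1,\mathbf k_2)P_1P_2+\text{cyclic}}{P_1P_2+P_2P_3+P_1P_3}.
$$

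This is a weighted average of values of $2F_2$. The exponential model therefore satisfies $|\Delta Q_3|<0.01$ for every triangle and every linear spectrum.

## 7. Conclusions

We have examined analytically when the non-linear large scale structure of $f(Q)$ gravity agrees with that of ΛCDM, a question that [1,2] addressed by simulating one model. Our findings for the quantities considered there are as follows.

- **Power spectrum, correlation function and halo mass function.** For any $f$ with $\chi<1$, these are exactly the statistics of the GR cosmology (9). They reproduce ΛCDM at all scales, for all initial spectra, precisely when $f$ belongs to the family (18). For these twins, an existing ΛCDM simulation only needs its snapshots to be relabelled.
- **Gas and redshift-space distortions.** The exact correspondence extends to adiabatic gas, including shocks. Temperatures and redshift-space displacements change by the known factors $f_Q^{-2}$ and $1-\chi$.
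- **Bispectrum.** The history of the tree-level kernel determines the entire non-linear evolution. For the best-fit exponential model, the tree-level reduced bispectrum differs from that of the reference ΛCDM model by less than $0.01$ at equal linear amplitude.
- **Higher orders.** The exponential model is not an exact twin. Its $n$-th Lagrangian kernel differs from the ΛCDM one by at most $0.01\,\ell_nD^n$, uniformly in the wave vectors. The corresponding convergence and stability theorems hold for every scale-independent $G_{\rm eff}>0$.

The exact statements hold through shell crossing and halo formation. The explicit numerical bounds apply to the perturbative kernels and to the convergent regime, at the central values of the fit. Beyond that regime, we have proved a difference of order $\eta$ for smooth single-stream flow and for softened N-body systems, but the constants are not explicit and may be large. A useful next step would be to confront the twins (18) with distance and redshift-space data, since their real-space clustering is already known from ΛCDM.

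## Appendix: The ΛCDM Growth Rate

We prove (32). Let a prime denote $d/d\ln\tilde a$. In flat ΛCDM,

$$
\Omega'=-3\Omega(1-\Omega),\qquad s'=\tfrac32\Omega-s^2-\left(2-\tfrac32\Omega\right)s .
$$

The ratio $z=s/\Omega^n$ tends to $1$ at early times and obeys

$$
\frac{z'}{z}=\frac{3\,\Omega^{1-n}}{2z}-\Omega^nz-2+\frac32\Omega+3n(1-\Omega).
$$

The right-hand side is strictly decreasing in $z$. Call its value at $z=1$ $h_n(\Omega)$.

Suppose that $h_n\ge0$. Then $z'>0$ whenever $z<1$. A value $z<1$ would thus decrease further towards the past, contradicting $z\to1$. Hence $z\ge1$. In the same way, $h_n\le0$ implies $z\le1$.

For $n=1/2$, we have $h_n=(\sqrt\Omega-1)/2\le0$, which gives the upper bound. For $n=4/7$ and $t=\Omega^{1/7}$, we have

$$
h_n=\tfrac32t^3-t^4-\tfrac3{14}t^7-\tfrac27 .
$$

This function is concave on $[4/5,1]$, vanishes at $t=1$, and exceeds $0.02$ at $t=4/5$. It is therefore non-negative on that interval. Since $(4/5)^7<1/4$, the lower bound follows.
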